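\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{rmk1}[theo]{Remark}
\newenvironment{rmk}{\begin{rmk1}\rm}{\end{rmk1}}
\newtheorem{que1}{Question}
\newenvironment{que}{\begin{que1}\rm}{\end{que1}}
\newenvironment{proof}{\noindent{\sc Proof.}}{\hfill$\square$\par\medbreak}

\title{Isoperimetric half-spaces for products of modified Gauss densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the isoperimetric problem for products of even densities $e^{-V_i}$, where $V_i''(y)$ is a nonnegative, nondecreasing, convex function of $y^2$. In every dimension, a coordinate half-space is isoperimetric for each volume fraction between $0.415$ and $0.585$, and a matching Gaussian lower bound holds for the other volumes. This solves the problem for the density $\exp(-|x|^2-y_1^4-\dots-y_n^4)$ for all volumes and all dimensions. The planar case was conjectured by Ca\~nete, Miranda and Vittone.
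\end{abstract}

\section{Introduction}

A positive density $f$ on $\R^n$ gives a set $E$ the volume $\int_Ef$ and the perimeter $\int_{\partial E}f$. We normalise the total volume to be one, and call \emph{profile} the least perimeter as a function of the volume. For the Gauss density the minimisers are half-spaces \cite{Bor,ST,CK}, and the profile does not depend on the dimension.

Few exact results are known for other product densities. Among the powers of a measure on the line, only the Gaussian ones have coordinate half-spaces as extremal sets for every volume \cite{BH}. Barthe \cite{Bar}, building on \cite{BM}, proved that coordinate half-spaces are optimal in all dimensions at the volumes where the profile of the factor touches a Gaussian minorant, typically at volume $1/2$. Their stability is studied in \cite{BBC}. Yu \cite{Yu} has recently extended Barthe's theorem to a neighbourhood of the contact volume. This neighbourhood is independent of the dimension, but it depends on the measure and is in general not explicit. For the cube he obtains $|v-\frac12|\le0.0144$, answering a question of Glaudo \cite{Gla}.

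Ca\~nete, Miranda and Vittone \cite[Conjecture 4.1 and Question 3]{CMV} conjectured that, in the plane with density $e^{-x^2-y^4}$, isoperimetric sets are bounded by horizontal lines for volumes near $1/2$ and by vertical lines otherwise. They also asked about $e^{-x^4-y^4}$ \cite[Question 4]{CMV}. The conjecture does not follow from a general principle: for the product of a Gaussian line and a long interval, curved boundaries beat both families \cite{Mil}.

In this paper we prove the conjecture, as a case of a theorem on products with any number of factors. The factors may all be different. They range over a class $\V$ containing the Gaussians, the densities $e^{-|y|^\alpha}$ with $\alpha\ge4$, the densities $e^{-V}$ with $V$ an even power series with nonnegative coefficients, and the one-dimensional models of round spheres. Let $I_i$ be the profiles of the factors, $I_\mu$ that of the product and $I$ the Gaussian one, and let $v_0=0.41488\ldots$ We show (Theorem~\ref{main}) that
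$$
I_\mu(v)=\min_iI_i(v)\quad\text{if }v_0\le v\le\tfrac12,\qquad
I_\mu(v)\ge\frac{I_\mu(v_0)}{I(v_0)}\,I(v)\quad\text{if }v\le v_0,
$$
and we find all the cases of equality. The number $v_0$ depends neither on the dimension nor on the factors. The second bound is attained when a Gaussian factor is the best one at volume $v_0$. In particular, for
$$
\exp(-x_1^2-\dots-x_m^2-y_1^4-\dots-y_n^4),\qquad m,n\ge1,
$$
every isoperimetric set is a half-space, and there is one change of type in $(0,\frac12)$ (Theorem~\ref{cmv}). So all the powers of the planar density $e^{-x^2-y^4}$ have the same profile, although it is not a multiple of the Gaussian one.

The paper is organised as follows. In Section~\ref{prelim} we move the problem to Gauss space and prove a stability inequality there (Proposition~\ref{bary}). The idea of combining this transport with Gaussian stability is used in \cite{Gla,Yu}. Our stability proof follows the method of Barchiesi, Brancolini and Julin \cite{BBJ}, but we need a much larger constant than theirs at central volumes.

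Section~\ref{weighted} contains the main estimate, a sharp weighted Gaussian isoperimetric inequality (Theorem~\ref{wthm}). If the boundary is spread out in every coordinate, stability compensates exactly for the region where the weight is less than one. If it is concentrated in one coordinate, the problem becomes planar, and we use four explicit calibrations. Small volumes are reached by induction on the dimension. Section~\ref{products} deduces the results above, and Section~\ref{open} lists some open questions.

\section{Product densities in Gaussian coordinates}\label{prelim}

Let $\gamma$ be the standard Gaussian measure, with density $\ph$ and distribution function $\Phi$ on the line. Put $\ph_0=\ph(0)$ and $I=\ph\circ\Phi^{-1}$, so that $I'=-\Phi^{-1}$ and $II''=-1$. For $E\subset\R^n$ of finite Gaussian perimeter, $\sigma$ denotes the Gaussian surface measure on the reduced boundary, $\nu$ the inward unit normal, and
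$$
P=P(E)=\sigma(\R^n),\qquad b=b(E)=\int_Ex\,d\gamma=\int\nu\,d\sigma .
$$
Sets are identified up to null sets. We say that $E$ is \emph{increasing in direction $i$} if $E+he_i\subset E$ for $h>0$. We shall use three known facts.

\begin{itemize}
\item[(K1)] $P(E)\ge I(\gamma(E))$. If $0<\gamma(E)<1$, equality holds only for half-spaces \cite{Bor,ST,CK}.
\item[(K2)] For an even log-concave probability measure on the line, half-lines are isoperimetric \cite{Bob96}. In a product of such measures, replacing each section of a set in direction $i$ by the upper half-line of the same measure does not increase the perimeter \cite[Section 3]{Ros}. This symmetrisation keeps a set increasing in any other direction.
\item[(K3)] For a positive $C^2$ density, an isoperimetric boundary is a $C^1$ hypersurface outside a closed set of dimension at most $n-8$ \cite{Mor}.
\end{itemize}

\subsection{The factors}

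Let $\V$ be the class of probability densities $e^{-V}$ on an interval $(-R,R)$, $0<R\le\infty$, such that $V$ is even and $C^4$, $V''(0)\ge0$, and $V'''(y)/y$ is nonnegative and nondecreasing for $y>0$. Let $y(s)$ be the increasing map which sends $\gamma$ to $e^{-V}dy$, and put
$$
r(s)=\frac1{y'(s)}=\frac{e^{-V(y(s))}}{\ph(s)} .
$$
By (K2) the profile at volume $\Phi(-t)$ is $r(t)\ph(t)$. For a product of such densities, the change of variables $y_i=y_i(x_i)$ turns the volume into $\gamma$ and the perimeter into
\begin{equation}\label{Pr}
P_r(E)=\int\Big(\sum_ir_i(x_i)^2\nu_i^2\Big)^{1/2}d\sigma .
\end{equation}

We compare all these weights with a single one. Throughout the paper $p=\Phi(s)$ and $p_\tau=\Phi(\tau)$. Set
$$
\tau_0=0.215,\quad p_0=\Phi(\tau_0)=0.585116\ldots,\quad v_0=1-p_0,\quad
A=\frac1{3e^{-\tau_0^2}-1}=0.536342\ldots,
$$
and, for $0\le\tau\le\tau_0$,
$$
\Omega(p)=A(1-e^{-s^2}),\qquad\Omega_\tau=\Omega(p_\tau),\qquad
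\omega_\tau(s)=\frac{\Omega(p)-\Omega_\tau}{1+\Omega_\tau}.
$$

\begin{lemma}\label{shape}
For every density in $\V$ and every $\tau\in[0,\tau_0]$ there is $a\in[0,1]$ such that
$$
r(s)\ge r(\tau)\big(1+a\,\omega_\tau(s)\big)\qquad\text{for all }s.
$$
For a Gaussian density $r$ is constant and $a=0$. Otherwise $r$ is strictly increasing on $[0,\infty)$, and the inequality is strict for $|s|\ne\tau$.
\end{lemma}

\begin{proof}
Since $r$ is even, let $s\ge0$. The function $w=r'$ satisfies $w(0)=0$ and
$$
w=sr-V'\le sr,\qquad w''-sw'=\Big(2+\frac{V''}{r^2}\Big)w-\frac{V'''}{r^2},
$$
where the derivatives of $V$ are taken at $y(s)$. If $w$ were negative somewhere, there would be a point with $w<0$ and $w'<0$. From there on $\ph w'$ would decrease, and $r$ would become negative. So $w\ge0$. By the strong maximum principle, either $w\equiv0$, which is the Gaussian case, or $w>0$ for $s>0$. Assume the latter and put
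$$
N=sw'-(1-2s^2)w,\qquad G=(9-6s^2)r^2+V''-V'''/w .
$$
Direct computation gives
$$
\big(e^{s^2}w/s\big)'=e^{s^2}N/s^2,\qquad
\big(e^{-s^2}\ph N\big)'=e^{-s^2}\ph\,sw\,G/r^2 .
$$

We claim that $G'<0$ at each $s>0$ where $N\le0$ and $G\le0$. From $w\le sr$ we get $ry\le\int_0^se^{(s^2-x^2)/2}dx=\sum_js^{2j+1}/(2j+1)!!$, hence $1/(ry)\ge1/s-s/3$. Also $V''''\ge V'''/y$ and $w'/w\le1/s-2s$. With $Q=(9-6s^2)_+$, the condition $G\le0$ gives $V'''/w\ge Qr^2$. Therefore
$$
G'\le-12sr^2+2sQr^2+\frac{V'''}{w}\Big(\frac wr-\frac1{ry}+\frac{w'}w\Big)
\le sr^2\Big(-12+\frac43Q\Big)<0 .
$$

Now $N(0)=0$. If $N$ were negative somewhere, there would be a point with $N<0$ and $G<0$. By the claim both stay negative afterwards, so $e^{-s^2}\ph N$ decreases and $w$ becomes negative, a contradiction. Thus $N\ge0$, and by the claim $N$ does not vanish on an interval. This means that $r$ is a strictly convex function of $\Omega$. For $\tau>0$ its tangent at $\Omega_\tau$ gives the inequality, with
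$$
a=\frac{w(\tau)(1+\Omega_\tau)}{2A\tau e^{-\tau^2}r(\tau)}\le\frac{(1+A)e^{\tau^2}-A}{2A}\le1 .
$$
For $\tau=0$ take $a=0$.
\end{proof}

\subsection{Reduction to a curve}

Let $E$ be increasing in direction $i$, with $\gamma(E)=v$. Let $u(p)$ be the Gaussian measure of its section $E_s$ by the hyperplane $\{x_i=s\}$. The function $u$ is nondecreasing. Adding atoms at $0$ and $1$, we regard $du$ as a probability measure on $[0,1]$, whose mean is $1-v$.

The planar set $\{(x_0,s):x_0>-\Phi^{-1}(u(p))\}$ has measure $v$ and is increasing in both directions. We call its boundary $\Gamma_i$. On it,
$$
\nu_0\,d\sigma=I(u)\,dp,\qquad\nu_1\,d\sigma=I(p)\,du .
$$
On $\partial E$ write $\nu=(\nu_i,\nu')$. By slicing, the images of $\nu_i\sigma$ and $|\nu'|\sigma$ under $x\mapsto\Phi(x_i)$ are $I(p)du$ and $P(E_s)dp$. By (K1) and Jensen's inequality,
\begin{equation}\label{slice}
\int_{\partial E}G(x_i;|\nu'|,\nu_i)\,d\sigma\ge\int_{\Gamma_i}G(s;\nu_0,\nu_1)\,d\sigma
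\end{equation}
for every continuous $G$ such that $G(s;\cdot,\cdot)$ is convex, $1$-homogeneous and even in each variable. This applies to the integrands whose values on the unit circle are a nonnegative function of $s$, or $1+\Omega\nu_1^2$ (because $\Omega\le1$).

We need two lower bounds for the length of a part of such a curve $\Gamma$. Given $p'\in(0,1)$, let $q=1-p'$, let $v_R$ be the mean of $u$ on $(p',1)$, and put $T(p)=qI((p-p')/q)$. Then $T\le I$ by concavity, and (K1) for the rescaled curve gives
\begin{equation}\label{half}
\sigma(\Gamma\cap\{p>p'\})\ge\int_{p'}^1\sqrt{I(u)^2dp^2+T^2du^2}\ge q\,I(v_R).
\end{equation}
The same holds on the left. Secondly, by radial projection,
\begin{equation}\label{radial}
\text{a curve from $X\in\R^2$ to infinity has Gaussian length at least }\ph_0\Phi(-|X|).
\end{equation}

\subsection{Perimeter and barycentre}

\begin{prop}\label{bary}
For every $E\subset\R^n$ of finite Gaussian perimeter and measure $v$,
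\begin{equation}\label{baryeq}
P(E)-I(v)\ge\tfrac35\big(I(v)^2-|b(E)|^2\big).
\end{equation}
\end{prop}

\begin{proof}
Let $\ep=6/5$ and $\mathcal F=P-I(v)+\frac\ep2(|b|^2-I(v)^2)$. By compactness and lower semicontinuity $\mathcal F$ has a minimiser $E$ among sets of all volumes. Suppose that $\mathcal F(E)<0$. Passing to the complement, let $v=\Phi(-t)$ with $0\le t<\infty$. Put $c=\ep\ph(t)<0.479$ and $\la=t(1+c)$. From (K1) and $\mathcal F(E)<0$ we get
\begin{equation}\label{apr}
\ep|b|<c,\qquad\ep P<c+c^2/2,\qquad\ep(P+|b|)<2c .
\end{equation}

{\em Step 1: Second moments.} The first variation along a compactly supported field $X$ is
\begin{equation}\label{first}
\int\big(\operatorname{div}_{\partial E}X-x\cdot X+H\,X\cdot\nu\big)\,d\sigma=0,\qquad H=\la-\ep\,b\cdot x .
\end{equation}
Take for $X$ the field $e^{|x|}x$ times a nonincreasing radial cutoff. Since $\ep|b|<1$, we find $\int|x|^2e^{|x|}d\sigma<\infty$. This justifies the affine variations below.

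Let $S$ be the maximum of $P^{-1}\int(x\cdot e)^2d\sigma$ over unit vectors $e$. For a maximising $e$ put $N=P^{-1}\int(\nu\cdot e)^2d\sigma\le1$. Then \eqref{first} with $X=(x\cdot e)e$ gives
$$
S\le1-N+\la\sqrt{NS}+\ep|b|S .
$$
Suppose that $\ep PS\ge1$. Dividing by $S$ and using \eqref{apr}, we obtain
$$
1<2c+\la\xi-\xi^2,\qquad\text{where }\xi=\sqrt{N\ep P}\le\sqrt{c+c^2/2}.
$$
For $t\le1$ the right side is at most $2c+t^2(1+c)^2/4$, which increases with $t$ and equals $0.996\ldots$ at $t=1$. For $t\ge1$ it is largest at the largest $\xi$. There it equals $c-c^2/2+t(1+c)\sqrt{c+c^2/2}$, which decreases with $t$ and equals $0.992\ldots$ at $t=1$. Hence $\ep PS<1$.

{\em Step 2: $E$ depends on one variable.} Translate $E$ in a unit direction $e\perp b$, and write $x_e=x\cdot e$, $\nu_e=\nu\cdot e$. The derivatives at zero are
$$
v'=0,\quad v''=\int x_e\nu_e\,d\sigma,\quad P''=\int(x_e^2-1)\,d\sigma,\quad
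b'=-\int x\nu_e\,d\sigma,\quad b\cdot b''=\int(b\cdot x)x_e\nu_e\,d\sigma .
$$
Using \eqref{first} with $X=x_ee$, we get
$$
0\le\mathcal F''=-\int\nu_e^2\,d\sigma+\ep\Big|\int x\nu_e\,d\sigma\Big|^2\le(\ep PS-1)\int\nu_e^2\,d\sigma .
$$
So $\nu_e=0$ for all $e\perp b$, and we may assume $n=1$.

{\em Step 3: The line.} By \eqref{first} each boundary point satisfies $x(\nu+\ep b)=\la$. Half-lines have $\mathcal F=0$, so $E=(-\infty,x_-)\cup(x_+,\infty)$. Moving volume from one component to the other gives
$$
0\le\mathcal F''=\ep(x_+-x_-)^2-\frac{1+\ep b}{\ph(x_+)}-\frac{1-\ep b}{\ph(x_-)} .
$$
By the Cauchy--Schwarz inequality and $x^2\ph(x)<0.294$, this implies $1\le0.588\,\ep/(1-\ep^2b^2)<0.92$, a contradiction.
\end{proof}

Let $0<v<1$, and write $\delta=P-I(v)$ and $\theta=b/P$. By \eqref{baryeq} we have $P^2-|b|^2\le\delta(P+I(v)+5/3)$. Since $\int|\nu-\theta|^2d\sigma=P-|b|^2/P$, it follows that
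\begin{equation}\label{excess}
\delta\ge\kappa_v\int|\nu-\theta|^2d\sigma,\qquad\kappa_v=\frac{3I(v)}{5+6I(v)} .
\end{equation}

\section{A weighted inequality in Gauss space}\label{weighted}

In this section $a_1,\dots,a_n\in[0,1]$, and $E\subset\R^n$ is a set of finite Gaussian perimeter which is increasing in each direction $i$ with $a_i>0$. We write
$$
\gamma(E)=v=\Phi(-t),\quad t\ge0,\qquad\tau=\min\{t,\tau_0\},\qquad\omega=\omega_\tau,\qquad
\omega_*=-\min\omega=\frac{\Omega_\tau}{1+\Omega_\tau}.
$$
We first prove that, for $t\le3/2$,
\begin{equation}\label{lin}
\int\Big(1+\sum_ia_i\,\omega(x_i)\,\nu_i^2\Big)d\sigma\ge I(v).
\end{equation}
For $t=0$ this follows from (K1), so let $t>0$.

The proof uses a finite number of numerical values. Put $p_j=p_0+j/20$ for $-1\le j\le6$, and $p_7=1$. We have $\Omega''(p)=2A(1-s^2)/\ph_0^2\le6.74$, and $\Omega$ is concave on $[p_6,1]$. So $\Omega$ lies above the piecewise linear function $\Omega^\flat$ of Table~\ref{t1}.

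\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{c|ccccccccc}
$j$&$-1$&0&1&2&3&4&5&6&7\\\hline
$\Omega(p_j)$&.00415&.024228&.060328&.111212&.174961&.248814&.328877&.409560&.536342\\
$I(p_j)$&&.389827&.375836&.355181&.327470&.292098&.248120&.193963&0\\
$\Omega^\flat(p_j)$&.002&.022&.058&.109&.172&.246&.326&.407&.536
\end{tabular}
\caption{Values at the nodes.}\label{t1}
\end{table}

\subsection{Spread boundaries}

For $0<\vt<1$ define
$$
N=\frac{\Omega}{(1-\vt)\Omega_\tau+\vt\Omega},\qquad\kappa=\frac{\omega_*}\vt,\qquad w=\frac{\omega_*}{1-\vt}.
$$
We denote by $\bar\omega$ and $\bar N$ the functions obtained by replacing $\Omega$ with $\min\{\Omega,\Omega(p_2)\}$.

\begin{lemma}\label{spread}
Suppose that $\kappa\le(1-w)\kappa_v$, and that $\int_{\Gamma_i}N\,d\sigma\ge I(v)$ whenever $a_i>0$. Then \eqref{lin} holds. The same is true with $\bar N,\bar\omega$ in place of $N,\omega$.
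\end{lemma}

\begin{proof}
Since $\kappa+\omega>0$, minimising in $\nu_i$ gives
$$
\omega\nu_i^2+\kappa(\nu_i-\theta_i)^2\ge\theta_i^2\,\frac{\kappa\omega}{\kappa+\omega}=\theta_i^2\,w\,(N-1).
$$
If $a_i>0$, then by \eqref{slice} and the hypothesis the integral of the right side over $\partial E$ is at least $-\theta_i^2w\delta$. Multiply by $a_i$ and add. By \eqref{excess} and $|\theta|\le1$,
$$
\delta+\sum_ia_i\int\omega(x_i)\nu_i^2\,d\sigma\ge\Big(1-\frac\kappa{\kappa_v}-w\Big)\delta\ge0 .
$$
\end{proof}

If $\tau=\tau_0$, then
\begin{equation}\label{M}
\int_{1/2}^1\bar N\,dp\ge1.014\quad\text{for }\vt\le0.22,\qquad
\int_{1/2}^1\bar N\,dp\ge0.8\quad\text{for }\vt\le0.37 .
\end{equation}
Indeed, on $[\frac12,p_0]$ we have $N\ge\Omega/\Omega_\tau\ge(p-\frac12)^2/(p_0-\frac12)^2$, which contributes $0.02837$. On $[p_0,1]$ the function $\bar N$ decreases with $\vt$. As $N$ is concave and increasing in $\Omega$, the trapezoidal rule with the values $\Omega^\flat(p_j)$ is a lower bound. The intervals $[p_0,p_2]$ and $[p_2,1]$ contribute $0.1783$ and $0.8075$ for $\vt=0.22$, and $0.1514$ and $0.6207$ for $\vt=0.37$.

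We shall combine \eqref{M} with the formulae
\begin{equation}\label{layer}
\int_\Gamma\bar N\,d\sigma=\int_{1/2}^{p_2}\sigma\big(\Gamma\cap\{p\notin[q,p']\}\big)\,dN(p'),\qquad
\int_{1/2}^{p_2}q\,dN(p')=\int_{1/2}^1\bar N\,dp,
\end{equation}
where $q=1-p'$.

\begin{lemma}\label{mid}
If $\Phi(-3/2)\le v\le1/4$, then \eqref{lin} holds, even with $\bar\omega$ in place of $\omega$.
\end{lemma}

\begin{proof}
Take $\vt=0.22$ if $t\le1$ and $\vt=0.37$ if $t>1$. In both cases $\kappa\le(1-w)\kappa_v$. Let $\Gamma=\Gamma_i$ and $\frac12<p'<p_2$. Since $u$ is nondecreasing, $v\le v_R\le v/q$.

Let $t\le1$. Then $I(v_R)\ge I(v)$ if $q\ge1/3$, and $I(v_R)\ge0.896\,I(v)$ in any case. Also $N(p_2)-N(2/3)<0.23$. By \eqref{half}, \eqref{M} and \eqref{layer},
$$
\int_\Gamma\bar N\,d\sigma\ge\big(1.014-\tfrac13\cdot0.104\cdot0.23\big)I(v)>I(v).
$$

Let $t>1$, and let $v_L\in[0,v]$ be the mean of $u$ on $(0,q)$. Then $v_R\ge v':=(v-qv_L)/p'$. Since $v'<0.32$ and $v_R<0.51$, we have $I(v_R)\ge I(v')$. By concavity in $v_L$,
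$$
I(v_L)+I(v_R)\ge\min\{I(v/p'),2I(v)\}\ge I(v/p_2)\ge1.259\,I(v).
$$
The last inequality holds at $t=1$, and the ratio $I(v/p_2)/I(v)$ increases with $t$ because $vI'(v)/I(v)$ does. Using \eqref{half} on both sides, we get $\int_\Gamma\bar Nd\sigma\ge1.259\cdot0.8\,I(v)>I(v)$. In both cases Lemma~\ref{spread} applies.
\end{proof}

\subsection{Concentrated boundaries}

Put $k=5/16$ and $F=\Omega I$. Then
$$
F''(p)=\frac A{\ph_0}\Big((3-6s^2)e^{-s^2/2}-e^{s^2/2}\Big),
$$
so on $[1-p_2,p_2]$ the function $F''$ is positive, at most $2.69$, and decreasing in $|p-\frac12|$. We have $F(p_0)=0.0094447\ldots$ and $F'(p_0)=\tau_0$.

We construct four calibrations. Each has a point $m\in[\frac12,p_0]$ and a node $p_c$, given in Table~\ref{t3}. Let $L$ be the tangent line of $F$ at $m$. In the second, third and fourth calibration let $\tilde L=L$. In the first let $\tilde L$ be the tangent at $p_0$. Put $\ell=\tilde L(1)/(1-p_c)$.

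The function $z$ on $[0,1]$ is linear between the values listed in Table~\ref{t2}, and constant to the left of $1-p_2$. In the first calibration the table is used only on $[p_2,1]$. There we set $z=0.928\,|p-m|\,(1-3(p-m)^2)$ on $[1-p_2,p_2)$, and $z=0.2$ on $[0,1-p_2)$.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{c|cccccccccccc}
&$1-p_2$&$1-p_1$&$1-p_0$&$m$&$p_0$&$p_1$&$p_2$&$p_3$&$p_4$&$p_5$&$p_6$&$1$\\\hline
1&&&&&&&.092&.112&.112&.164&.192&.219\\
2&.237&.214&.178&0&&.083&.128&.151&.161&.195&.215&.235\\
3&.223&.195&.155&0&&.116&.159&.185&.199&.203&.222&.240\\
4&.212&.178&.132&0&.086&.144&.184&.210&.227&.236&.238&.252
\end{tabular}
\caption{The functions $z$.}\label{t2}
\end{table}

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{c|cccc|ccccc|c}
&$m$&$p_c$&$\tilde L'$&$\tilde L(1)$&$c$&$K$&$\la$&$\eta$&$\Delta$&range of $\beta$\\\hline
1&$p_\tau$&$p_4$&.215&.098645&1.14&3.02&.0455&1.61&0&$[0,\,.0097]$\\
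2&$\Phi(.15)$&$p_4$&.155533&.073201&.875&1.326&.1055&1.193&.000772&$[.0097,\,.032]$\\
3&$\Phi(.09)$&$p_5$&.095373&.045986&.835&1.223&.155&.651&.003028&$[.032,\,.05]$\\
4&$\Phi(.04)$&$p_6$&.042804&.021061&.825&1.2&.2056&.298&.006143&$[.05,\,.093]$
\end{tabular}
\caption{The calibrations. The last six columns are used in Proposition~\ref{central}.}\label{t3}
\end{table}

\begin{lemma}\label{calib}
For each of the four calibrations and each curve $\Gamma=\Gamma_i$,
$$
\int_\Gamma\big(\Omega\nu_1^2+k(1-\nu_1)\big)d\sigma\ge L(1-v)+\int_0^1z\,I(u)\,dp-\ell\int_{p_c}^1(1-u)\,dp .
$$
\end{lemma}

\begin{proof}
Call a triple of numbers $(\Omega,f,z)$ \emph{admissible} if $f\nu_1+z\nu_0\le\Omega\nu_1^2+k(1-\nu_1)$ for all unit vectors with $\nu_0,\nu_1\ge0$. Admissible triples form a convex set. They stay admissible when $\Omega$ increases or $f,z$ decrease. By the Cauchy--Schwarz inequality, each of the following conditions is sufficient:
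\begin{align}
&f=\Omega-D,\quad0\le D\le k-\Omega,\quad z^2\le D(2k-2\Omega-D);\label{cA}\\
&z^2\le(k-\varrho)\Big(4\varrho-\frac{(k+f)^2}{k-\varrho+\Omega}\Big)\quad\text{for some }\varrho\in(0,k).\label{cB}
\end{align}
For \eqref{cA}, use $\Omega\nu_1^2+k(1-\nu_1)\ge\Omega\nu_1+(k-\Omega)(1-\nu_1)$. For \eqref{cB}, write $k+\Omega\nu_1^2=\varrho+Q\ge2\sqrt{\varrho Q}$ with $Q=(k-\varrho)\nu_0^2+(k-\varrho+\Omega)\nu_1^2$.

Define $f=L/I$ on $(0,p_2)$, $f=\tilde L/I$ on $[p_2,p_c]$, and $f=f(p_c)$ on $[p_c,1]$. Since $I$ is concave and $\tilde L\ge L$ on $[p_2,1]$, we have $fI\ge L-\ell(p-p_c)_+$. The right side is nonpositive at $0$ and $1$. Integrating against $du$, we see that it suffices to prove that $(\Omega(p),f(p),z(p))$ is admissible for every $p$.

{\em Step 1: Near $m$.} Let $j\in\{0,1,2\}$, $p\in[1-p_j,p_j]$ and $d=|p-m|$. The monotonicity of $F''$ and Taylor's formula give
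$$
\Omega-\frac LI\ge\alpha d^2,\qquad\alpha=\frac{F(p_j)-L(p_j)}{\ph_0(p_j-m)^2}.
$$
So \eqref{cA} allows $z=d\,\big(\alpha(2k-2\Omega(p_j)-\alpha d^2)\big)^{1/2}$, which is concave in $d$. The same holds for any smaller $\alpha$.

For the first calibration take $j=2$. The least value of $\alpha$ occurs at $m=p_0$ and exceeds $2.144$, which gives the stated $z$ on $[1-p_2,p_2)$. To the left of $1-p_2$ we have $f\le0$, and \eqref{cB} with $\varrho=0.19$ allows $z=0.2$.

For the other three, $j=0$ gives $\alpha>2.974$, $3.127$, $3.218$ respectively. This covers $[1-p_0,m]$, and also $[m,p_0]$ in the fourth. In the second and third, $j=1$ gives $\alpha>2.736$ and $\alpha>2.922$, which covers $[m,p_1]$.

{\em Step 2: The remaining intervals between nodes.} On those to the right of $m$, the function $f$ is convex, being either constant or a product of positive increasing convex functions. On those to the left of $1-p_0$ we have $f\le f(1-p_0)<0$, and we replace $f$ by this constant. We replace $\Omega$ by $\Omega^\flat$, extended symmetrically about $\frac12$. By convexity only the nodes need to be checked. There the entries of Table~\ref{t2} satisfy \eqref{cB}, with $\varrho=0.175$ for $p\le p_1$ and $\varrho=0.19$ for $p\ge p_2$.
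\end{proof}

\begin{prop}\label{central}
If $1/4\le v<1/2$, then \eqref{lin} holds.
\end{prop}

\begin{proof}
Suppose that it fails. As \eqref{lin} is affine in each $a_i$, we may assume $a_i\in\{0,1\}$. Put $I_0=I(p_0)$, and choose $\vt$ so that $\kappa=0.154\min\{1,I(v)/I_0\}$. Then $\vt<0.19$, $w<0.03$ and $\kappa\le(1-w)\kappa_v$. By Lemma~\ref{spread} there is $i$ with $a_i=1$ such that $\Gamma=\Gamma_i$ satisfies
\begin{equation}\label{H1}
\int_\Gamma N\,d\sigma<I(v).
\end{equation}
The integrand in \eqref{lin} is at least $(1+\Omega\nu_i^2)/(1+\Omega_\tau)$. So \eqref{slice} also gives
\begin{equation}\label{H2}
\delta+\int_\Gamma\Omega\nu_1^2\,d\sigma<\Omega_\tau I(v).
\end{equation}
Here and below $P$, $\delta$ and $b=(b_0,b_1)$ refer to the planar set bounded by $\Gamma$. We put
$$
h=I(u),\qquad\beta=\int_{p_2}^1h\,dp,\qquad\text{and note that }\ b_0=\int_0^1h\,dp .
$$

{\em Step 1: We have $b_0<0.21$ and $\beta<0.093$. Moreover $u>\frac12$ on $(p_2,1)$, and $h\le0.335$ on $(p_6,1)$.}

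The quantities $I(v)(1-\vt)\Omega_\tau$ and $I(v)\vt$ are largest at $t=\tau_0$. Hence
$$
N/I(v)\ge N_0:=\frac{\Omega}{0.008+0.06\,\Omega},\qquad\text{and so}\qquad\int_0^1N_0h\,dp\le\int_\Gamma N_0\,d\sigma<1 .
$$
The function $N_0$ increases with $|p-\frac12|$. It lies above the piecewise linear function with values
$$
0.24,\quad2.36,\quad5.05,\quad7.49,\quad9.38,\quad10.80,\quad11.82,\quad12.55\qquad\text{at }p_{-1},\dots,p_6 .
$$
So the integral of $\ph_0N_0$ exceeds $1$ both on $\{|p-\frac12|\le0.2631\}$ and on $[p_2,p_2+0.233]$. Since $h\le\ph_0$, the bounds on $b_0$ and $\beta$ follow.

Suppose that $u\le\frac12$ on $(0,p_2)$, and let $\frac12<p'<p_2$. We claim that
$$
\sigma(\Gamma\cap\{p>p'\})\ge q\min\{I(v),I(1/3)\}.
$$
If $v_R\le2/3$, this follows from \eqref{half}. Otherwise replace $u$ by $\min\{u,\frac12\}$. By \eqref{radial} this does not increase the length, and the new mean on $(p',1)$ lies in $[\frac13,\frac12]$. The claim follows. Now use \eqref{layer}, noting that $I(1/3)>0.35$. If $I(v)<0.35$, then $\tau=\tau_0$ and \eqref{M} contradicts \eqref{H1}. If $I(v)\ge0.35$, then
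$$
\int_\Gamma N_0\,d\sigma\ge0.35\int_{1/2}^1\min\{N_0,N_0(p_2)\}\,dp\ge0.35\cdot2.92>1,
$$
again a contradiction. So $u>\frac12$, and $h$ is nonincreasing, on $(p_2,1)$.

Finally, suppose that $h(p_6+)>0.335$. Then $\Gamma$ has a point $X$ with $p=p_6$ and $|X|<1.34$. By \eqref{radial}, $\int_\Gamma N_0d\sigma\ge0.335\cdot2.1+12.55\,\ph_0\Phi(-1.34)>1$, which is false.

{\em Step 2: Use of the barycentre.}

By \eqref{H2} and \eqref{baryeq},
$$
|b|>B(v):=\big(I(v)^2-0.04039\,I(v)\big)^{1/2}.
$$
Also \eqref{baryeq} reads $\delta\ge c_1(P-\delta-|b|)$ with $c_1=\frac35(I(v)+|b|)$. Hence
$$
\delta\ge\frac{c_1}{1+c_1}(P-|b|)\ge k\min\{1,I(v)/I_0\}\,(P-|b|).
$$
For $v\ge v_0$ the last step uses $B(v)>0.369$. For $v<v_0$ it uses in addition that $\frac53(1+B(v)/I(v))^{-1}+I(v)$ increases on $[\frac14,v_0]$. Multiplying \eqref{H2} by $\max\{1,I_0/I(v)\}$, we obtain
$$
k(P-|b|)+\int_\Gamma\Omega\nu_1^2\,d\sigma<F(p_\tau).
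$$
Next, since $b_0<0.21$,
$$
k(|b|-b_1)\le k\Big(B(v)-\sqrt{B(v)^2-b_0^2}\Big)\le0.465\,b_0^2+0.041\,(v_0-v)_+ .
$$
For $v\ge v_0$ this follows again from $B(v)>0.369$. For $v<v_0$, the excess of the middle term over its value at $v_0$ is convex in $v$ and increasing in $b_0$. At $v=\frac14$, $b_0=0.21$ this excess is less than $0.00671<0.041\,(v_0-\frac14)$.

If $v\ge v_0$, then $1-v=p_\tau$. If $v<v_0$, then $p_\tau=p_0$, and all four lines $L$ have slope greater than $0.041$. Since $P-b_1=\int_\Gamma(1-\nu_1)d\sigma$, Lemma~\ref{calib} gives, for each calibration,
\begin{equation}\label{key}
\Big[\int_0^{p_2}zh\,dp-0.465\,b_0^2\Big]+\Big[\int_{p_2}^1zh\,dp-\ell\int_{p_c}^1(1-u)\,dp\Big]<F(p_\tau)-L(p_\tau).
\end{equation}

{\em Step 3: The first bracket is at least $-K\beta^2$.}

With $c$ from Table~\ref{t3},
$$
\int_0^{p_2}(\xi-z)_+\,dp\le c\,\xi^2\qquad\text{for }0\le\xi\le0.196 .
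$$
In the first calibration the integral is largest when $m=\frac12$, and its ratio to $\xi^2$ is then at most $1.137$. In the other three the integral is piecewise quadratic in $\xi$. The largest ratios are $0.8749$, $0.8342$ and $0.8241$ to four places, attained near $\xi=0.134$, near $0.183$ and at $0.196$.

Take $\xi=0.93\,b_0<0.196$. Since $0\le h\le\ph_0$, the bracket is at least
$$
\xi(b_0-\beta)-\ph_0c\,\xi^2-0.465\,b_0^2=\Big(\frac1{1.86}-\ph_0c\Big)\xi^2-\xi\beta\ge-K\beta^2 .
$$

{\em Step 4: If $\beta$ is at most the upper end of its range in Table~\ref{t3}, the second bracket is at least $\min\{z(p_2)\beta,\ \la\beta-\eta\beta^2\}$.}

We have $h\le0.335$ on $(p_c,1)$. This follows from $h\le\beta/(p_c-p_2)$ in the first three calibrations, and from Step 1 in the fourth. Next,
$$
\Phi(-x)\le0.36\,\ph(x)+1.4\,\ph(x)^2\qquad\text{for }x\ge0.59 .
$$
Indeed, the right side minus the left is positive at $0.59$, vanishes at infinity, and has derivative $\ph(1-g)$ with $g=0.36x+2.8x\ph$. The function $g$ increases on $[0,1]$ and exceeds $1$ on $[1,\infty)$, where its minimum is about $1.01$, near $x=2.25$. So the difference first increases and then decreases.

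As $\ph(0.59)>0.335$, the bracket is at least
$$
R(h)=\int_{p_2}^1zh\,dp-\ell\int_{p_c}^1(0.36\,h+1.4\,h^2)\,dp .
$$
The functional $R$ is concave. Being nonincreasing, $h$ is an average of the functions $(\beta/e)\chi_{(p_2,p_2+e)}$ with $0<e\le1-p_2$. So it suffices to bound $R$ on these. Put $e_c=p_c-p_2$. For $e\le e_c$ we get at least $z(p_2)\beta$. For $e>e_c$ we get at least $\la\beta-\eta\beta^2$, because the entries $\la,\eta$ of Table~\ref{t3} satisfy
$$
\int_{p_2}^{p_2+e}z\,dp-0.36\,\ell\,(e-e_c)\ge\la e,\qquad1.4\,\ell\,(e-e_c)\le\eta e^2
\qquad(e_c\le e\le1-p_2).
$$
These are quadratic inequalities on each interval between nodes.

{\em Step 5: Conclusion.}

For each calibration put
$$
g(\beta)=\min\{z(p_2)\beta,\ \la\beta-\eta\beta^2\}-K\beta^2 .
$$
This function is concave, so on the range in Table~\ref{t3} it is bounded below by its values at the ends. In the four cases these are at least
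$$
(0,\ 0),\qquad(.000786,\ .000796),\qquad(.003041,\ .003065),\qquad(.0062,\ .006164).
$$
Thus $g\ge\Delta$ on that range. The four ranges cover $[0,0.093]$. By Steps 3 and 4, we contradict \eqref{key} as soon as $F(p_\tau)-L(p_\tau)\le\Delta$.

In the first calibration $F(p_\tau)=L(p_\tau)$. In the others $F-L$ is convex on $[\frac12,p_0]$ and at most $1.345\,(p-m)^2$ there, and $\Delta$ is its value at $p_0$ rounded up. This gives $F(p_\tau)-L(p_\tau)\le\Delta$ for all $\tau$ in the third and fourth calibration, and for $\tau\ge0.09$ in the second.

There remains the case $\tau<0.09$ and $0.0097\le\beta\le0.032$. Here we use the fourth calibration, for which $F(p_\tau)-L(p_\tau)<0.0006$ and $g(\beta)>0.0016$.
\end{proof}

\subsection{Small volumes}

We start in the plane. The next argument is a form of the differential inequality for the profile of a product with a Gaussian factor (compare \cite{Mil}).

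\begin{lemma}\label{planar}
Let $a\in[0,1]$ and $\bar r=1+a\bar\omega$, with $\tau=\tau_0$. If $E\subset\R^2$ is increasing in both directions and has measure $v\le\Phi(-3/2)$, then
$$
\bar P(E):=\int G\,d\sigma\ge I(v),\qquad G=\big(\nu_0^2+\bar r(s)^2\nu_1^2\big)^{1/2}.
$$
\end{lemma}

\begin{proof}
The functional $\bar P-I(v)$ has a minimiser $E$ in this compact class of sets. Suppose that the minimum is negative. Since $G\ge1+a\bar\omega\nu_1^2$, Lemma~\ref{mid} gives $0<v<\Phi(-3/2)$. So small dilations and translations in $x_0$ stay in the class. The first variation under dilations and the second variation under translations give
\begin{align*}
&\int\big(G-\nu_0^2/G-x_0^2G\big)d\sigma+I'(v)\int x_0\nu_0\,d\sigma=0,\\
&\int(x_0^2-1)G\,d\sigma-I'(v)\int x_0\nu_0\,d\sigma+\frac1{I(v)}\Big(\int\nu_0\,d\sigma\Big)^2\ge0 .
\end{align*}
Adding, we find
$$
I(v)\int\frac{\nu_0^2}G\,d\sigma\le\Big(\int\nu_0\,d\sigma\Big)^2\le\bar P\int\frac{\nu_0^2}G\,d\sigma .
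$$
As $\bar P<I(v)$, this forces $\nu_0=0$. Then $E=\{s>t\}$ and $\bar P=\bar r(t)I(v)\ge I(v)$, a contradiction.
\end{proof}

We can now prove the weighted inequality for all volumes, by an induction in the manner of \cite{Bob97,BM}.

\begin{theo}\label{wthm}
Let $E$, $a_i$, $v$ and $\tau$ be as at the beginning of this section, and let $r_i=1+a_i\omega_\tau$. Then $P_r(E)\ge I(v)$.
\end{theo}

\begin{proof}
We have $(\sum r_i^2\nu_i^2)^{1/2}\ge\sum r_i\nu_i^2$. So for $t\le3/2$ the claim follows from Lemma~\ref{mid} and Proposition~\ref{central}.

Let $t>3/2$, so that $\tau=\tau_0$, and argue by induction on $n$. By (K1) we may assume that $a:=a_1=\max_ia_i>0$. If $n=1$, then $E$ is a half-line and the claim is clear.

Let $n>1$, and consider the sections of $E$ by $\{x_1=s\}$. A section of measure $u\le v_0$ has weighted perimeter at least $I(u)$, by induction. The same holds for $u\ge1-v_0$, by taking the complement and reflecting through the origin. On $W=\{p:v_0<u(p)<1-v_0\}$ the weighted perimeter is at least $I(u)-a\omega_*\ph_0$, by (K1). Here $\omega_*\ph_0<0.0095$. Slicing as in \eqref{slice}, we get
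\begin{equation}\label{ind}
P_r(E)\ge\int_0^1\sqrt{I(u)^2dp^2+(r_1I(p))^2du^2}-0.0095\,a\,|W| .
\end{equation}

Let $T$ and $v_R$ be as in \eqref{half}, with $p'=p_3$. We claim that
$$
(r_1-\bar r)I\ge aT/4\qquad\text{on }(p_3,1).
$$
On $[p_3,p_6]$ we have $(\omega-\bar\omega)I\ge0.24\,(p-p_2)$, while $I(x)\le0.084+x$ gives $T\le0.023+p-p_3$. On $[p_6,1]$ we have $\omega-\bar\omega>\frac14$ and $T\le I$. This proves the claim.

The expression $D(x)=\sqrt{I(u)^2dp^2+x^2du^2}-I(u)dp$ is convex in $x$ and vanishes at $0$. On $(p_3,1)$ we have $\bar rI\ge T$, so $D(r_1I)\ge D(\bar rI)+\frac a4D(T)$ there. Elsewhere $r_1\ge\bar r$. By Lemma~\ref{planar} and \eqref{half}, the integral in \eqref{ind} is at least
$$
I(v)+\frac a4\int_{p_3}^1\big(I(v_R)+I'(v_R)(u-v_R)-I(u)\big)\,dp .
$$
The integrand is nonnegative. Since $v_R\le\Phi(-3/2)/(1-p_3)<0.25222$, it exceeds $0.038$ wherever $u\ge v_0$. Finally $W\subset(p_3,1)$, because $u(p)\le v/(1-p)$. So this term compensates for the last term of \eqref{ind}.
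\end{proof}

\section{Products of modified Gauss densities}\label{products}

By taking complements it is enough to consider volumes $v\le\frac12$. Recall that $v_0=\Phi(-0.215)<0.415$.

\begin{theo}\label{main}
Let $\mu$ be the product of $n$ densities in $\V$, with profiles $I_1,\dots,I_n$. Let $0<v\le\frac12$, put $v'=\max\{v,v_0\}$, and let $J$ be the set of indices $i$ for which $I_i(v')$ is least. Then every set of measure $v$ has perimeter at least
$$
\rho\,I(v),\qquad\text{where }\rho=\min_i\frac{I_i(v')}{I(v')} .
$$
Equality holds exactly for the following sets of measure $v$:
\begin{itemize}
\item[(a)] the half-spaces which depend only on the Gaussian variables with index in $J$;
\item[(b)] if $v\ge v_0$, the half-spaces $\{\pm y_i>c\}$ with $i\in J$.
\end{itemize}
In particular $I_\mu=\min_iI_i$ on $[v_0,1-v_0]$. If a Gaussian factor has the least profile at $v_0$, this identity holds for all volumes.
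\end{theo}

\begin{proof}
Let $v=\Phi(-t)$ and $\tau=\min\{t,\tau_0\}$, so that $\rho=\min_ir_i(\tau)$. Given a set $E$ of finite perimeter, symmetrise it successively in all the non-Gaussian directions. Call the result $E^*$, and view it in Gaussian coordinates. By Lemma~\ref{shape},
\begin{equation}\label{comp}
r_i\ge\rho\,(1+a_i\omega_\tau),
\end{equation}
with $a_i=0$ for the Gaussian factors. The inequality follows from (K2), \eqref{Pr} and Theorem~\ref{wthm}. The sets in (a) and (b) clearly give equality.

Suppose that $E$ gives equality. Then $E^*$ and all the intermediate sets are isoperimetric. At $\sigma$-almost every point of $\partial E^*$ where $\nu_i\ne0$, equality holds in \eqref{comp}. So $\nu_i=0$ for $i\notin J$. For a non-Gaussian index $i$, we have $\nu_i=0$ almost everywhere outside $\{|x_i|=\tau\}$.

Assume first that $\nu_i=0$ for all non-Gaussian $i$. Then $E^*$ does not depend on these variables. A symmetrisation whose result has only empty or full sections has not changed the set, so $E=E^*$. By (K1) we are in case (a).

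Otherwise, fix a non-Gaussian $i$ for which $\nu_i$ does not vanish almost everywhere. Almost everywhere on $\partial E^*\cap\{|x_i|=\tau\}$ the normal is $e_i$. So on the regular part of $\partial E^*$ the continuous function $\nu_i$ takes only the values $0$ and $1$. A component where $\nu_i=1$ is an open subset of a hyperplane $\{x_i=\pm\tau\}$, and it is closed in the complement of the singular set. By (K3) the singular set does not disconnect the hyperplane, so the whole hyperplane lies in $\partial E^*$. As $E^*$ is increasing in direction $i$, we get $E^*=\{x_i>t\}$ and $t=\tau$.

The symmetrisations after the $i$-th have therefore changed nothing. Before the $i$-th, the set had all its sections in direction $i$ of measure $v$. By slicing, the integral of $|\nu_i|$ over its boundary, in the original coordinates, is at least $I_i(v)$. This is its whole perimeter, so the set depends only on $y_i$, and it equals $E$.

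It remains to see that an isoperimetric set on the line is a half-line. Let $q_j\le\frac12$ be the measures of the smaller half-lines cut off by its boundary points. Then $\sum q_j\ge v$, and the perimeter is $\sum I_i(q_j)$. The function $I_i$ is concave and symmetric. Moreover $I_i(q)/q\ge r_i(0)I(q)/q$ is unbounded as $q\to0$, so $I_i(q)/q$ is strictly decreasing. Hence two or more boundary points give a perimeter greater than $I_i(v)$, and we are in case (b).
\end{proof}

We now come to the conjecture of Ca\~nete, Miranda and Vittone, which is the case $m=n=1$ of the next result.

\begin{theo}\label{cmv}
Let $m,n\ge1$, and give $\R^m\times\R^n$ the density $\exp(-|x|^2-y_1^4-\dots-y_n^4)$. There is a number $v_*\approx0.41495$, independent of $m$ and $n$, such that the isoperimetric sets of volume fraction $v$ are exactly the sets of that volume of the form
\begin{enumerate}
\item $\{\pm y_j>c\}$, if $v_*<v<1-v_*$;
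\item $\{x\cdot e>c\}$ with $e\in\R^m$ a unit vector, if $v<v_*$ or $v>1-v_*$;
\item either of the above, if $v=v_*$ or $v=1-v_*$.
\end{enumerate}
\end{theo}

\begin{proof}
The Gaussian factors have $r=\sqrt2$. The quartic ones have
$$
r(s)=\frac{\sqrt{2\pi}}{2\Gamma(5/4)}\,e^{s^2/2-y(s)^4},\qquad2\Gamma(5/4)=1.812804\ldots,
$$
which is strictly increasing for $s\ge0$. We have $r(0)=1.38273\ldots<\sqrt2$. From $\int_0^{y(\tau_0)}e^{-y^4}dy=2\Gamma(5/4)(p_0-\frac12)$ we get $y(\tau_0)<0.1544$, and so $r(\tau_0)>1.41425>\sqrt2$. Hence $r(t_*)=\sqrt2$ for exactly one $t_*>0$, and $t_*<\tau_0$. Put $v_*=\Phi(-t_*)$ and apply Theorem~\ref{main}.
\end{proof}

The transition occurs at the lines $|y|\approx0.1542$, in agreement with the comparison of the two families in \cite[Proposition 4.3]{CMV}. Taking $m=n$ gives the following contrast with the characterisation of Gaussian measures on the line in \cite{BH}.

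\begin{cor}
Let $\mu$ be the probability measure on the plane with density proportional to $e^{-x^2-y^4}$. Then $I_{\mu^{\otimes n}}=I_\mu$ for every $n$, and $I_\mu$ is not a multiple of the Gaussian profile.
\end{cor}

Theorem~\ref{main} also answers \cite[Question 4]{CMV} for central volumes.

\begin{cor}
Let $\alpha\ge4$. For the density $\exp(-\sum_i|y_i|^\alpha)$ on $\R^n$, the isoperimetric sets of volume fraction in $[0.415,0.585]$ are exactly the coordinate half-spaces of that volume.
\end{cor}

\begin{rmk}
The round sphere $\mathbb S^d$ has the same profile as the density proportional to $\cos^{d-1}y$ on $(-\frac\pi2,\frac\pi2)$, which belongs to $\V$. The class $\V$ is invariant under dilations. By Ros's product theorem \cite[Theorem 3.7]{Ros}, replacing a factor by an even log-concave measure on the line with the same profile does not increase the profile of a product. So in any product of round spheres and intervals, of any dimensions and sizes, a cap or a subinterval in one factor times the other factors is isoperimetric for each volume fraction in $[0.415,0.585]$.
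\end{rmk}

\section{Open questions}\label{open}

\begin{que}[The best interval]
What is the least $v_0$ for which $I_\mu=\min_iI_i$ on $[v_0,1-v_0]$ for all products of densities in $\V$? We do not expect our value to be optimal. Quarter discs in the square show that it is at least $1/\pi$.
\end{que}

\begin{que}[Plane with density $\exp(-x^4-y^4)$]
For volumes less than $v_0$, Theorem~\ref{main} gives only a lower bound for this density. Are the isoperimetric sets which are not half-planes symmetric about a diagonal?
\end{que}

\begin{que}[The barycentre inequality]
What is the best constant in \eqref{baryeq}?
\end{que}

\end{document}
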